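\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=1.15in]{geometry}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bG}{\mathbf G}
\newcommand{\bU}{\mathbf U}
\newcommand{\bB}{\mathbf B}
\newcommand{\bw}{\mathbf w}
\newcommand{\bla}{{\boldsymbol\lambda}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\inv}{^{-1}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Faces of the tensor cone]{A short proof of the Kumar--Ressayre theorem\\ on the faces of the tensor cone}
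\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kumar and Ressayre proved that a structure constant equal to one for the deformed product on $H^*(G/P)$ gives a face of the expected codimension in the tensor cone of a symmetrizable Kac--Moody Lie algebra. We give a short proof of this theorem, for every standard parabolic subgroup $P$. Explicit highest weight vectors for the Levi subgroup extend to quotients of highest weight vectors for $G$. Once such a quotient is in lowest terms, its denominator divides a power of a Jacobian on a Birkhoff cell, and this forces both numerator and denominator onto the face. The argument also determines the group generated by the points of the tensor semigroup on the face.
\end{abstract}

\maketitle

\section{Introduction}

Let $\fg$ be the complex Kac--Moody Lie algebra of an indecomposable symmetrizable generalized Cartan matrix, with Cartan subalgebra $\fh$, simple roots $\Delta=\{\alpha_0,\dots,\alpha_l\}$ and Weyl group $W$. Choose an integral form $\fh_\ZZ$ of $\fh$ on which the roots are integral and of which the coroot lattice is a direct summand. We write $\fh_\ZZ^*$ for its dual, $P_+\subset\fh^*_\ZZ$ for the set of dominant weights, and $L(\lambda)$ for the irreducible module of highest weight $\lambda\in P_+$. The \emph{tensor semigroup} and the \emph{tensor cone} are
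\[
\Gamma_\NN(\fg)=\{(\lambda_1,\lambda_2,\mu)\in P_+^3: L(\mu)\subset L(\lambda_1)\otimes L(\lambda_2)\},
\qquad \Gamma(\fg)=\QQ_{>0}\cdot\Gamma_\NN(\fg).
\]
The dimension of a cone means the dimension of its $\QQ$-span.

Our purpose is to give a simple proof of the theorem of Kumar and Ressayre \cite{KR} on the faces of $\Gamma(\fg)$. These faces come from Schubert calculus, as we now recall.

Choose $x_j\in\fh$ with $\alpha_i(x_j)=\delta_{ij}$, and $\rho\in P_+$ with $\rho(\alpha^\vee)=1$ for all $\alpha\in\Delta$. Let $G$ be the minimal Kac--Moody group and $B$ its standard Borel subgroup. For a standard parabolic subgroup $P$, let $\Delta(P)$ be the set of simple roots of its Levi subgroup, and let $W^P$ be the set of $w\in W$ that send $\Delta(P)$ to positive roots. The cohomology of $G/P$ has the Schubert basis $(\eps_P^w)_{w\in W^P}$. Its structure constants $c_{w_1,w_2}^v$ are the same as in $G/B$. The deformed product $\odot_0$ was introduced by Belkale and Kumar \cite{BK} and extended to the Kac--Moody case by Kumar; see \cite[\S7]{BrK}. By definition, the coefficient of $\eps_P^v$ in $\eps_P^{w_1}\odot_0\eps_P^{w_2}$ equals $1$ exactly when
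\begin{equation}\label{eq:adm}
c_{w_1,w_2}^v=1
\qquad\text{and}\qquad
\gamma:=w_1\inv\rho+w_2\inv\rho-v\inv\rho-\rho\in\ZZ\Delta(P).
\end{equation}
We then call $(w_1,w_2,v)\in(W^P)^3$ \emph{admissible} for $P$, and we put
\[
\theta(\lambda_1,\lambda_2,\mu)=w_1\inv\lambda_1+w_2\inv\lambda_2-v\inv\mu .
\]

\begin{conj}[Brown--Kumar \cite{BrK}]\label{conj}
Suppose that no entry of $(\lambda_1,\lambda_2,\mu)\in P_+^3$ is fixed by $W$ and that $\lambda_1+\lambda_2-\mu\in\ZZ\Delta$. This triple lies in $\Gamma(\fg)$ if and only if $\theta(\lambda_1,\lambda_2,\mu)(x_j)\geq0$ whenever $\Delta(P)=\Delta\setminus\{\alpha_j\}$ and $(w_1,w_2,v)$ is admissible for $P$.
\end{conj}

The inequalities are necessary \cite{BrK}. They are sufficient in finite type, by Belkale and Kumar \cite{BK}, and in untwisted affine type, by Ressayre \cite{R22}. That each of them defines a facet was shown by Knutson, Tao and Woodward \cite{KTW} in type A, and by Ressayre \cite{R10} in all finite types. The general statement, in which $P$ need not be maximal, is as follows.

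\begin{thm}[{Kumar--Ressayre \cite[Theorem 1.3]{KR}}]\label{th:main}
Let $P$ be any standard parabolic subgroup and let $(w_1,w_2,v)$ be admissible for $P$. Let $\cF$ be the set of $(\lambda_1,\lambda_2,\mu)\in\Gamma(\fg)$ satisfying
\begin{equation}\label{eq:face}
\lambda_1(w_1x_j)+\lambda_2(w_2x_j)-\mu(vx_j)=0\qquad\text{for all }\alpha_j\notin\Delta(P).
\end{equation}
The codimension of $\cF$ in $\Gamma(\fg)$ is $\sharp(\Delta\setminus\Delta(P))$.
\end{thm}

We obtain it from an integral version.

\begin{thm}\label{th:lattice}
For $P$ and $(w_1,w_2,v)$ as in Theorem~\ref{th:main}, the lattice
\[
\Lambda=\{(\lambda_1,\lambda_2,\mu)\in(\fh_\ZZ^*)^3:\theta(\lambda_1,\lambda_2,\mu)\in\ZZ\Delta(P)\}
\]
is generated, as a group, by $\Lambda\cap\Gamma_\NN(\fg)$.
\end{thm}

Like \cite{KR}, we start from Ressayre's idea in \cite{R10}. A birational map turns an invariant of the Levi subgroup into a rational invariant of $G$, and one has to clear the poles without leaving the face. In \cite{KR} this is done with explicit divisors in a flag ind-variety (compare \cite{BKi} in finite type). That route requires the construction of a line bundle for each divisor \cite[\S\S4--5]{KR}, and a restriction theorem for invariant sections, which rests on a study of the boundary in codimension two \cite[Theorem~1.5 and \S6]{KR}. We neither use nor reprove these results, because we never need to know where the poles are. We write the rational invariant in lowest terms in the ring $\bigoplus L(\lambda_1)\otimes L(\lambda_2)$. Its numerator and denominator are then highest weight vectors. On a Birkhoff cell, the denominator divides a power of a Jacobian of weight $\gamma$, so \eqref{eq:adm} places it on the face.

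Beyond textbook material, the only result we import is the interpretation of $c^v_{w_1,w_2}$ as a number of intersection points \cite{R22}, which is also an input of \cite{KR}. The other tools have known sources as well. The Jacobian is the determinant behind the Levi-movability criterion of \cite{BK}. Unique factorization for functions on Kac--Moody groups is due to Kac and Peterson \cite{KP}. We prove the little we need by homogenizing polynomials on the unipotent group, a device also found in \cite{Fr} and \cite[Lemma~1.2]{Fei}. Passing from a semi-invariant fraction to its numerator and denominator is classical in invariant theory \cite[\S3]{PV}.

\section{Fractions in lowest terms}\label{sec:ring}

This section does not use indecomposability, and it will be applied to $G\times G$. Write $B=TU$ and $B^-=TU^-$ for the standard Borel subgroup and its opposite, $\fn$ for the sum of the positive root spaces, and $e_{\pm\alpha}$ ($\alpha\in\Delta$) for the Chevalley generators. Elements of $W$ are identified with fixed representatives in $G$. Our reference for the structure of $G$ is \cite[Chapters VI and VII]{Ku}.

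\subsection{Polynomials on $U$}\label{sub:U}

Let $U_k$ be the unipotent algebraic group whose Lie algebra is the quotient of $\fn$ by the root spaces of height greater than $k$. The map $U\to U_k$ is onto, since the subgroups $\exp(\CC e_\alpha)$ generate $U_k$. Set
\[
\CC[U]=\bigcup_k\CC[U_k].
\]
This is a polynomial ring, possibly in infinitely many variables, and hence factorial. By the Poincar\'e--Birkhoff--Witt theorem it is the graded dual of the enveloping algebra $\cU(\fn)$. The pairing is $(\xi,f)\mapsto(\xi f)(1)$, where $\xi$ acts as a left invariant differential operator. We say that $f\in\CC[U]$ has \emph{weight} $\beta$ if $f(tut\inv)=\beta(t)f(u)$ for $t\in T$. This grades $\CC[U]$ by $\NN\Delta$.

For $w\in W$, the group $U$ is the product of $U\cap wUw\inv$ and the $\ell(w)$-dimensional unipotent group $U\cap wU^-w\inv$, in either order and with unique factors. The finite-dimensional factor of $u\in U$ can be computed in $U_k$ for large $k$, so its coordinates belong to $\CC[U]$.

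For $\alpha\in\Delta$, let $\deg_\alpha f$ be the degree in $\tau$ of $f(u\exp(\tau e_\alpha))\in\CC[U][\tau]$. Clearly
\begin{equation}\label{eq:deg}
\deg_\alpha(ff')=\deg_\alpha f+\deg_\alpha f'.
\end{equation}

For $\lambda\in P_+$, fix a highest weight vector $y_\lambda\in L(\lambda)$. Let $y_\lambda^*$ be the dual vector of weight $-\lambda$ with $\langle y_\lambda^*,y_\lambda\rangle=1$. We regard $y\in L(\lambda)$ as the function $y(g)=\langle gy_\lambda^*,y\rangle$ on $G$. Then
\begin{equation}\label{eq:equiv}
(hy)(g)=y(h\inv g),\qquad y(gb^-)=\lambda(b^-)\inv y(g)\qquad(h\in G,\ b^-\in B^-).
\end{equation}
By the Birkhoff decomposition, $y_\rho(g)\neq0$ if and only if $g\in UB^-$.

\begin{lemma}\label{lem:L}
Restriction to $U$ is an isomorphism from $L(\lambda)$ onto
\[
\{f\in\CC[U]:\deg_\alpha f\leq\lambda(\alpha^\vee)\text{ for all }\alpha\in\Delta\}.
\]
\end{lemma}

\begin{proof}
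Restriction is the transpose of the map $\xi\mapsto\xi y_\lambda^*$ from $\cU(\fn)$ onto the graded dual of $L(\lambda)$. As $\fg$ is symmetrizable, the kernel of this map is $\sum_\alpha\cU(\fn)e_\alpha^{\lambda(\alpha^\vee)+1}$ \cite[Corollary~10.4]{Kac}. Finally, $f$ is orthogonal to $\cU(\fn)e_\alpha^{r+1}$ if and only if $e_\alpha^{r+1}f=0$, that is, $\deg_\alpha f\leq r$.
\end{proof}

\subsection{The ring $R$}

Tensor products of the modules $L(\lambda)$ are completely reducible \cite[\S10.7]{Kac}. The pointwise product of $y\in L(\lambda)$ and $y'\in L(\lambda')$ is the function given by the projection of $y\otimes y'$ to $L(\lambda+\lambda')$. Thus
\[
R=\bigoplus_{\lambda\in P_+}L(\lambda)
\]
is a graded commutative algebra, with $\CC$ in degree $0$, on which $G$ acts by automorphisms. It is a domain by Lemma~\ref{lem:L}. Each element of $R$ lies in a finite-dimensional $U$-submodule, on which $U$ acts algebraically through some $U_k$.

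A \emph{fraction} will mean a quotient of two nonzero homogeneous elements of $R$. Its degree is the difference of their degrees. A property holds for \emph{general} $g\in G$ if it holds off the zero set of a nonzero homogeneous element of $R$. This notion is preserved by left translations and finite conjunctions, and fractions of the same degree that agree at general points are equal.

\begin{prop}\label{prop:lowest}
Every fraction $\phi$ can be written as $a/b$, with $a,b\in R$ homogeneous, in such a way that:
\begin{enumerate}[label={\rm(\roman*)}]
\item if $\phi=a'/b'$ with $a',b'\in R$ homogeneous, then $b$ divides $b'$;
\item if $h\in G$ and $h\phi\in\CC\phi$, then $ha\in\CC a$ and $hb\in\CC b$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\lambda$ be the degree of $\phi$, and write $\phi|_U=f_1/f_2$ with $f_1,f_2$ coprime in $\CC[U]$. Choose $\nu\in P_+$ with
\[
\nu(\alpha^\vee)=\max\{\deg_\alpha f_1-\lambda(\alpha^\vee),\ \deg_\alpha f_2\}\qquad(\alpha\in\Delta).
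\]
By Lemma~\ref{lem:L}, $f_1$ and $f_2$ are the restrictions of elements $a\in L(\nu+\lambda)$ and $b\in L(\nu)$, and $\phi=a/b$.

Suppose that $\phi=a'/b'$ with $b'\in L(\nu')$ and $a'\in L(\nu'+\lambda)$. Then $a'|_U=ff_1$ and $b'|_U=ff_2$ for some $f\in\CC[U]$. Lemma~\ref{lem:L} and \eqref{eq:deg} give $\deg_\alpha f+\nu(\alpha^\vee)\leq\nu'(\alpha^\vee)$ for all $\alpha$. Hence $f$ is the restriction of some $y\in L(\nu'-\nu)$, and $b'=yb$. This proves (i).

In (ii), $\phi$ is a scalar multiple of $ha/hb$, so $b$ divides $hb$. These two elements have the same degree, whence $hb\in\CC b$. Since $a=\phi b$, we also have $ha\in\CC a$.
\end{proof}

\section{Construction of a retraction}

\subsection{The setting}

Fix $P$ and an admissible triple $(w_1,w_2,v)$. Since $c^v_{w_1,w_2}\neq0$, we have $w_1,w_2\leq v$ and $m:=\ell(v)=\ell(w_1)+\ell(w_2)$. Put $\bG=G\times G$, $\bU=U\times U$, and so on, and embed $G$ diagonally in $\bG$. \emph{From now on $R$ is the ring of Section~\ref{sec:ring} for the group $\bG$.} Its component of degree $\bla=(\lambda_1,\lambda_2)$ is $L(\lambda_1)\otimes L(\lambda_2)$. Weights refer to the diagonal torus $T$.

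Set $\bw=(w_1,w_2)$, $p_\bla=\bw\inv y_\bla$ and $p=p_{(\rho,\rho)}$. We work with
\[
\Omega=\bw\inv\bU\bB^-=\{g\in\bG:p(g)\neq0\},\qquad
Z=\bU\bw\inv\bB^-=(\bU\cap\bw\inv\bU\bw)\,\bw\inv\bB^-\subset\Omega,
\]
and with the $m$-dimensional unipotent groups
\[
M=\bU^-\cap\bw\inv\bU\bw\subset\bG,\qquad N=U^-\cap v\inv Uv\subset G.
\]
Both are conjugate to subgroups of $\bU$, so they act locally finitely and algebraically on $R$. Let $\cO$ be the degree zero part of $R[1/p]$. By Lemma~\ref{lem:L}, evaluation at the points $\bw\inv u$, $u\in\bU$, identifies $\cO$ with $\CC[\bU]$.

By \S\ref{sub:U}, multiplication $M\times Z\to\Omega$ is bijective. Let $\fm$ be the Lie algebra of $M$, and define
\[
F:\Omega\to\fm,\qquad F(\exp(\xi)z)=\xi\qquad(\xi\in\fm,\ z\in Z).
\]
This map is $T$-equivariant and $Z=F\inv(0)$. Again by \S\ref{sub:U}, its coordinates $F_1,\dots,F_m$ in a basis of root vectors lie in $\cO$. Let $\xi_1,\dots,\xi_m$ be a basis of root vectors of the Lie algebra of $N$. They act on $\cO$ by derivations, and we define the Jacobian
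\[
J=\det(\xi_iF_{i'})_{1\leq i,i'\leq m}\in\cO .
\]

\subsection{Weights}

We say that a fraction $f$ has \emph{type} $(\lambda_1,\lambda_2,\mu)$ if it has degree $(\lambda_1,\lambda_2)$ and is a $T$-eigenvector of weight $v\inv\mu$. In that case we write $\theta(f)$ for $\theta(\lambda_1,\lambda_2,\mu)$.

For homogeneous $f\in R[1/p]$, put
\[
\bar f(u)=f(u\bw\inv)\qquad(u\in\bU).
\]
By \eqref{eq:equiv}, $\bar f$ and the degree of $f$ determine $f|_Z$. If $f\in R$ has degree $\bla$, then $\bar f(u)$ is the coefficient of the extremal vector $p_\bla$ in $u\inv f$. In particular $\bar p_\bla=1$, and $\bar f\in\CC[\bU]$ in all cases.

\begin{lemma}\label{lem:weight}
If $f\in R[1/p]$ has a type, then $\bar f$ has weight $\theta(f)$. The polynomial $\bar J$ has weight $\gamma$.
\end{lemma}

\begin{proof}
For $t\in T$ we have $tut\inv\bw\inv=t\cdot u\bw\inv\cdot\bw t\inv\bw\inv$, so the first assertion follows from \eqref{eq:equiv}. The weights of the $\xi_i$ add up to $v\inv\rho-\rho$. Those of the $F_i$ are opposite to the weights of $\fm$, and add up to $(\rho-w_1\inv\rho)+(\rho-w_2\inv\rho)$. Thus $J$ has degree $0$ and is a $T$-eigenvector of weight $-\gamma$.
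\end{proof}

\subsection{The retraction}

We use the following form of Kleiman's theorem.

\begin{thm}[{Ressayre \cite[\S4.2, Lemmas 6 and 7]{R22}}]\label{th:count}
Let $w_1,w_2\leq v$ in $W$, with $\ell(v)=\ell(w_1)+\ell(w_2)$. For $h\in U$ off the zero set of some nonzero element of $\CC[U]$, the set
\[
(B^-w_1B/B)\cap h(B^-w_2B/B)\cap(BvB/B)
\]
has exactly $c^v_{w_1,w_2}$ points.
\end{thm}

\begin{lemma}\label{lem:unique}
For general $g\in\bG$, there is exactly one $n\in N$ such that $n\inv g\in Z$.
\end{lemma}

\begin{proof}
A general $g$ lies in $v\inv(u_1,u_2)\bB^-$ with $u_1,u_2\in U$, and by Lemma~\ref{lem:L} we may also require that $h=u_1\inv u_2$ satisfy the condition of Theorem~\ref{th:count}. The relation $n\inv g\in Z$ says that $vnB\in u_iB^-w_iB/B$ for $i=1,2$. The map $n\mapsto vnB$ is a bijection from $N$ to the $U$-stable set $BvB/B$. Translating by $u_1\inv$, we find $c^v_{w_1,w_2}=1$ solutions.
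\end{proof}

For such $g$, set $\pi(g)=n\inv g\in Z$. The next proposition says that $\pi$ is a rational map, regular at the points of $Z$ where $J$ does not vanish.

\begin{prop}\label{prop:retr}
We have $\bar J\neq0$. Moreover, if $s\in R$ is homogeneous and $\bar s\neq0$, there is a fraction $\phi$ of the same degree such that:
\begin{enumerate}[label={\rm(\roman*)}]
\item $\phi(g)=s(\pi(g))$ for general $g\in\bG$;
\item for each $z\in Z$ with $J(z)\neq0$, one can write $\phi=a'/b'$ with $a',b'\in R$ homogeneous and $b'(z)\neq0$.
\end{enumerate}
\end{prop}

\begin{proof}
We first pass to finite dimension. Let $V=\bU_k$, and let $q:\Omega\to V$ be the surjection sending $\bw\inv ub^-$ to the image of $u$. Thus $\CC[V]\subset\cO$. Write $F_i=y_i/p^r$ with $y_i\in R$. Since $N$ acts locally finitely, the functions $p(n\inv g)/p(g)$ and $y_i(n\inv g)/p(g)^r$ on $N\times\Omega$ belong to $\CC[N]\otimes\cO$. We take $k$ so large that they belong to $\CC[N\times V]$, and that the conclusion of Lemma~\ref{lem:unique} holds for all $g$ above a dense open subset of $V$. Then
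\[
\Psi(n,q(g))=F(n\inv g)
\]
defines a morphism to $\fm$ from the open subset of $N\times V$ given by $n\inv g\in\Omega$. Let $Y=\Psi\inv(0)$ and let $\eta:Y\to V$ be the projection. The general fiber of $\eta$ is one point.

Consider a point $(n,q(g))$ of $Y$, so that $z=n\inv g\in Z$. The map
\[
\xi\longmapsto\bigl(n,\,q(n\exp(\xi)z)\bigr)
\]
is regular near $0\in\fm$, because $M$ acts locally finitely on $R$. It is a section of $\Psi$ through the given point. Therefore $\Psi$ is a submersion along $Y$, and $Y$ is smooth of pure dimension $\dim V$, with tangent spaces $\ker d\Psi$. It follows that $\eta$ is \'etale at $(n,q(g))$ exactly when the partial differential of $\Psi$ along $N$ is invertible there. In the left invariant frame $(\xi_i)$, the determinant of this partial differential is $J(n\inv g)$.

As $\eta$ is dominant, its \'etale locus $Y^\circ$ is nonempty by generic smoothness. Hence $J$ is nonzero somewhere on $Z$, that is, $\bar J\neq0$. Every component of $Y^\circ$ dominates $V$ and the general fiber is one point, so $Y^\circ$ is irreducible and $\eta|_{Y^\circ}$ is birational. By Zariski's main theorem \cite[III.9]{Mu}, a birational morphism with finite fibers to a normal variety is an open immersion. So $Y^\circ$ is the graph of a morphism $\sigma:V^\circ\to N$, with $V^\circ$ open in $V$. If $z\in Z$ and $J(z)\neq0$, then $(1,q(z))\in Y^\circ$, which means that $q(z)\in V^\circ$ and $\sigma(q(z))=1$.

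Now write $s(n\inv g)=\sum_i f_i(n)s_i(g)$, a finite sum with $f_i\in\CC[N]$ and $s_i\in R$ of the same degree as $s$. Put
\[
\phi=\sum_i(f_i\circ\sigma)\,s_i,
\]
where the rational functions $f_i\circ\sigma$ on $V$ are viewed as quotients of elements of $\cO$. Property (i) holds by construction. If $z\in Z$ and $J(z)\neq0$, each $f_i\circ\sigma$ is regular at $q(z)$. Clearing denominators gives (ii), and $\phi(z)=s(z)$. Since $\bar J\bar s\neq0$, we can choose such a $z$ with $s(z)\neq0$, so $\phi\neq0$.
\end{proof}

\section{Proof of Theorem~\ref{th:lattice}}

\subsection{Extension of invariants from $Z$}

\begin{prop}\label{prop:ext}
Suppose that $s\in R$ has a type belonging to $\Lambda$, that $\bar s\neq0$, and that $s(uz)=s(z)$ for all $u\in U$ and $z\in Z$. Then the type of $s$ is a difference of two elements of $\Lambda\cap\Gamma_\NN(\fg)$.
\end{prop}

\begin{proof}
Let $\phi$ be given by Proposition~\ref{prop:retr}, and write $\phi=a/b$ as in Proposition~\ref{prop:lowest}.

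The torus $T$ normalizes $N$ and preserves $Z$, so $\pi$ is $T$-equivariant and $\phi$ has the same type as $s$. Next let $h\in v\inv Uv=N\cdot(U\cap v\inv Uv)$. For general $g$, write $g=n\pi(g)$ and $hn=n'u$, with $n,n'\in N$ and $u\in U$. Then $hg=n'\cdot u\pi(g)$, so $\pi(hg)=u\pi(g)$ and $\phi(hg)=\phi(g)$. Thus $\phi$ is an eigenvector of $v\inv Bv$. By Proposition~\ref{prop:lowest}(ii), so are $a$ and $b$. In other words, $va$ and $vb$ are highest weight vectors for the diagonal action of $G$. Hence $a$ and $b$ have types in $\Gamma_\NN(\fg)$, and the difference of these types is the type of $s$. It remains to see that $\theta(b)\in\ZZ\Delta(P)$.

Propositions~\ref{prop:retr}(ii) and~\ref{prop:lowest}(i) show that $b(z)\neq0$ at every $z\in Z$ with $J(z)\neq0$. So $\bar J$ vanishes wherever $\bar b$ does. By the Nullstellensatz in some $\CC[\bU_k]$,
\[
\bar b\ \text{ divides }\ \bar J^{\,r}\neq0\qquad\text{for some }r\geq1 .
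\]
The domain $\CC[\bU]$ is graded by $\NN\Delta$, so Lemma~\ref{lem:weight} implies that $\theta(b)$ and $r\gamma-\theta(b)$ both lie in $\NN\Delta$. By \eqref{eq:adm}, $\gamma$ involves only the simple roots in $\Delta(P)$. Therefore the same is true of $\theta(b)$.
\end{proof}

\subsection{Conclusion of the proof}

Use $(\lambda_1,\lambda_2,\theta)$ as coordinates on $\Lambda$, which identifies it with $(\fh^*_\ZZ)^2\times\ZZ\Delta(P)$. We apply Proposition~\ref{prop:ext} to two families of vectors. In both cases the invariance of $s|_Z$ follows from that of $\bar s$ under left multiplication by the diagonal subgroup $U$.

First take $s=p_\bla$ with $\bla\in P_+^2$. Here $\bar s=1$, and the type has coordinates $(\lambda_1,\lambda_2,0)$.

Next let $\alpha\in\Delta(P)$, and write $p=p_1\otimes p_2$ with $p_i=w_i\inv y_\rho\in L(\rho)$. As $w_i\in W^P$, the root $w_i\alpha$ is positive. Hence $e_\alpha p_i=0$ and $e_\alpha e_{-\alpha}p_i=r_ip_i$, where $r_i=\rho(w_i\alpha^\vee)>0$. Take
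\[
s=\frac1{r_1}\,e_{-\alpha}p_1\otimes p_2-\frac1{r_2}\,p_1\otimes e_{-\alpha}p_2 .
\]
(For $w_1=w_2=1$ this is the vector used in \cite[Proposition~3.1]{KR}.) Let $\chi_\alpha:U\to(\CC,+)$ be the homomorphism giving the coefficient of $e_\alpha$ in $\log u$. The coefficient of $p_i$ in $u\inv e_{-\alpha}p_i$ is $-r_i\chi_\alpha(u)$, so
\[
\bar s(u_1,u_2)=\chi_\alpha(u_2)-\chi_\alpha(u_1).
\]
This polynomial is nonzero and left $U$-invariant. The type of $s$ has coordinates $(\rho,\rho,\alpha)$.

Since $P_+$ generates $\fh^*_\ZZ$, the types in these two families generate $\Lambda$. By Proposition~\ref{prop:ext}, each of them lies in the group generated by $\Lambda\cap\Gamma_\NN(\fg)$. Theorem~\ref{th:lattice} follows. \qed

\begin{remark}
Let $G=\mathrm{SL}_2$, $P=B$ and $(w_1,w_2,v)=(s_\alpha,1,s_\alpha)$, so that the face is $\lambda_1=\lambda_2+\mu$. Then $R=\CC[X_1,Y_1,X_2,Y_2]$, where $X_i$ and $Y_i$ are highest and lowest weight vectors of the $i$th copy of $L(\rho)$, and $Z$ is defined in $\Omega$ by $X_1=0$. The vector $s=X_2$ extends to $\phi=(X_2Y_1-X_1Y_2)/Y_1$. The numerator and denominator have types $(\rho,\rho,0)$ and $(\rho,0,\rho)$, which are the two rays of the face.
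\end{remark}

\section{Proof of Theorem~\ref{th:main}}

For $(\lambda_1,\lambda_2,\mu)\in\Gamma(\fg)$, the weight $\lambda_1+\lambda_2-\mu$ lies in $\QQ\Delta$. Since $W$ acts trivially modulo $\QQ\Delta$, so does $\theta(\lambda_1,\lambda_2,\mu)$. The coefficient of $\alpha_j$ in the latter is the left side of \eqref{eq:face}. Thus $\cF=\Gamma(\fg)\cap\QQ\Lambda$, and Theorem~\ref{th:lattice} gives
\[
\dim\cF=\operatorname{rank}\Lambda=2\dim\fh+\sharp\Delta(P).
\]
The triple $(1,1,1)$ is admissible for $P=G$. (In that case $M$ and $N$ are trivial and $J=1$.) The corresponding set $\cF$ is all of $\Gamma(\fg)$, so the same formula gives $\dim\Gamma(\fg)=2\dim\fh+\sharp\Delta$. Subtracting the two dimensions proves the theorem. \qed

\end{document}
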